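\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PE}{\mathbb{PE}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Hb}{\overline{\mathbb{H}}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\rt}{\mathsf{rt}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Incidence varieties as products of divisors]{Incidence varieties over curves with rational tails\\ as products of divisors}
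\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The incidence loci in the projectivized $k$-th Hodge bundle parametrize $k$-canonical divisors containing given multiples of the marked points. Gheorghita and Tarasca expressed the classes of their closures over curves with rational tails as sums over decorated trees. We give a short proof: the sum over trees telescopes to a product of divisor classes, and this product is the top Chern class of a bundle of jets. It follows that the tautological relations arising from the formula are Faber's. The formula was also asserted over all stable curves when the total multiplicity $N$ is at most $k$. We show that this assertion is true if and only if $N\leq 2$, and that it always holds outside an explicit locus of codimension two.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns $k$-differentials which vanish at marked points of a varying curve. We work over $\mathbb{C}$ with rational Chow rings, and fix $g\geq 2$ and $k,n\geq 1$. The spaces $H^0(C,\omega_C^{k})$ form a vector bundle on $\Mb_g$, whose pull-back to $\Mb_{g,n}$ is the \textit{$k$-th Hodge bundle} $\E^k_{g,n}$. We write $\PE^k_{g,n}$ for its bundle of lines and set $\eta:=c_1(\OO(-1))$. Given positive integers $\bm{m}=(m_1,\dots,m_n)$ with sum $N$, the \textit{incidence locus}
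\[
\HH^k_{g,\bm{m}}\subset \PE^k_{g,n}
\]
consists of the $(C,P_1,\dots,P_n,\mu)$ such that $C$ is smooth and $\mu$ vanishes on the divisor $m_1P_1+\dots+m_nP_n$.

The classes of the closures of such loci, and of their images in $\Mb_{g,n}$, can be computed by the algorithms of \cite{Sau,FP,Sch,BHPSS}. Gheorghita and Tarasca \cite{GT} found a closed formula over the space $\M^\rt_{g,n}$ of curves with rational tails, that is, of stable curves having a smooth component of genus $g$. Their proof begins with a recursion of Sauvaget, which they rederive from the description of limit differentials in \cite{BCGGM1,BCGGM2}. They then check that the formula satisfies the same recursion, by a long induction on cycles in genus zero.

We prove the formula without the recursion and without limit differentials, by identifying both sides with one product of $N$ divisor classes.

The product itself is well known on fiber powers of the smooth universal curve. It comes from a bundle of jets used by Faber \cite{Fab}, see also \cite[\S1]{PP}, and applied to strata of differentials on smooth curves by Chen \cite{Che} and Rajan \cite[\S2]{Raj}. The dimension count that we need is due to Polishchuk \cite{Pol} for $k=1$ and is found in \cite{Sch,BCGGM2} for all $k$. We include a short version of the argument, in the Serre dual form which \cite{Sch} attributes to Mondello. Organizing a graph sum by leg and edge series is also standard, see e.g.\ \cite{JPPZ}. The new step is the telescoping identity of \S\ref{sec:trees}, which turns the sum over trees into the product.

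We first recall the formula from \cite[Definitions 1 and 6.1]{GT}.

\subsection{Rooted trees}
Let $\mathsf{G}^\rt_{g,n}$ be the set of dual graphs of the curves in $\M^\rt_{g,n}$. Each $\Gamma\in\mathsf{G}^\rt_{g,n}$ is a tree rooted at its genus $g$ vertex, and comes with a gluing map $\xi_\Gamma\colon\Mb_\Gamma\to\Mb_{g,n}$. We name an edge by the set $S$ of legs which it separates from the root. Throughout, $S$ and $T$ denote subsets of $\{1,\dots,n\}$ with at least two elements, and $m_S:=\sum_{i\in S}m_i$. The edge $S$ carries two cotangent classes: $\psi_S^-$ on the side of the root and $\psi_S^+$ on the other side. Deleting the root partitions the legs into blocks, which we call the \textit{branches} of $\Gamma$.

Let $\omega_i$ be the pull-back of the $\psi$-class of $\Mb_{g,1}$ under the map remembering only the $i$-th point, and set
\[
D_i:=k\,\omega_i-\eta.
\]
On $\Mb_\Gamma$ the classes $D_i$ agree along each branch. For an edge or a branch $B$, we write $D_B$ for the common value of the $D_i$ with $i\in B$.

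\subsection{Decorations and weightings}
A \textit{decoration} of $\Gamma$ is a monomial
\[
\bm{\psi}=\prod_{i=1}^n\psi_i^{d_i}\prod_{S\in \mathrm{E}(\Gamma)}(\psi_S^+)^{d_S^+}(\psi_S^-)^{d_S^-}.
\]
A \textit{weighting} of $(\Gamma,\bm{\psi})$ is a choice of positive integers
\begin{equation}\label{eq:weightings}
\begin{aligned}
&w_{i,1}<\dots<w_{i,d_i}<m_i &&\text{for each leg } i,\\
&w^+_{S,1}\leq\dots\leq w^+_{S,d_S^+}\leq w_S<m_S &&\text{for each edge } S,\\
&w^-_{S,1}<\dots<w^-_{S,d_S^-}<w_S &&\text{for each edge } S.
\end{aligned}
\end{equation}
Its \textit{weight} is the product of all the chosen integers $w_{i,j}$, $w_S$, $w^\pm_{S,j}$. Let $c_{\Gamma,\bm{\psi}}$ be the sum of the weights of all weightings, and put
\[
\bm{\beta}_{\Gamma,\bm{\psi}}:=\prod_{i=1}^nD_i^{d_i}\prod_{S\in\mathrm{E}(\Gamma)}D_S^{1+d_S^++d_S^-}.
\]

\subsection{The graph formula}

\begin{defi}[\cite{GT}]\label{def:F}
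Set
\[
\F^k_{g,\bm{m}}:=\sum_{\Gamma\in\mathsf{G}^\rt_{g,n}}(-1)^{|\mathrm{E}(\Gamma)|}\,\xi_{\Gamma*}\Bigg[\prod_{i=1}^nD_i^{m_i}\sum_{\bm{\psi}}c_{\Gamma,\bm{\psi}}\,\bm{\psi}\,\bm{\beta}_{\Gamma,\bm{\psi}}^{-1}\Bigg].
\]
\end{defi}

We first read this sum in $A^*(\Mb_{g,n})[\eta,\eta^{-1}]$, with $\eta$ an indeterminate. There $D_i$ is invertible, since $\omega_i$ is nilpotent. The terms in which some $D_B$ is left with a negative exponent cancel (Proposition \ref{prop:van}), so one may equally well discard them, as is done in \cite{GT}. In particular, $\F^k_{g,\bm{m}}$ is a polynomial in $\eta$ and defines a class in $A^N(\PE^k_{g,n})$.

\begin{thm}\label{thm:main}
If $k=1$ or $N\neq k(2g-2)$, then
\[
\Big[\Hb^k_{g,\bm{m}}\Big]=\F^k_{g,\bm{m}}\qquad\text{in } A^N\Big(\PE^k_{g,n}\big|_{\M^\rt_{g,n}}\Big).
\]
\end{thm}

This contains Theorems 1, 2(i), and 7.1(i) of \cite{GT}. The left-hand side is a weighted sum of components, as in \cite[\S7]{GT}, and we specify the weights: they are the multiplicities of the scheme defined by the vanishing of $\mu$ on $\sum m_iP_i$. They all equal $1$, except possibly when
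\begin{equation}\label{eq:exception}
k\geq2,\qquad N=k(2g-2)-1,\qquad k \text{ divides all but one of the } m_i.
\end{equation}
This exception never occurs for $\bm{m}=(1,\dots,1)$. An example where a weight is needed is given in \S\ref{sec:multiple}.

The key to the proof is the next identity. Let $\delta_S$ be the class of the divisor of curves with a rational tail marked by $S$. For $i\neq j$, set $\Delta_{ij}:=\sum_{S\ni i,j}\delta_S$. For $0\leq a<m_i$, set
\begin{equation}\label{eq:x}
x_{i,a}:=(k+a)\,\omega_i-\eta-\sum_{j<i}m_j\,\Delta_{ij}.
\end{equation}

\begin{thm}\label{thm:product}
For all $k$ and $\bm{m}$, one has
\[
\F^k_{g,\bm{m}}=\prod_{i=1}^n\prod_{a=0}^{m_i-1}x_{i,a}\qquad\text{in } A^*(\Mb_{g,n})[\eta,\eta^{-1}].
\]
\end{thm}

Theorems 2(ii) and 7.1(ii) of \cite{GT} assert that for $N\leq k$ the formula holds over all of $\Mb_{g,n}$. This part cannot be proved as stated, because it is false for $N\geq3$. The next result decides every case. Let $\mathcal{U}\subseteq\Mb_{g,n}$ be the open set of pointed curves with the following property: after forgetting the markings and stabilizing, the points $P_i$ sent to any one node have total multiplicity $\sum m_i\leq 2$. Its complement has codimension two if $N\geq 3$, and is empty otherwise.

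\begin{thm}\label{thm:stable}
Assume $N\leq k$. The equality $\big[\Hb^k_{g,\bm{m}}\big]=\F^k_{g,\bm{m}}$
\begin{enumerate}[(i)]
\item holds in $A^N\big(\PE^k_{g,n}|_{\mathcal{U}}\big)$, hence in $A^N\big(\PE^k_{g,n}\big)$ when $N\leq2$;
\item fails in $A^N\big(\PE^k_{g,n}\big)$ whenever $N\geq3$.
\end{enumerate}
\end{thm}

\subsection{Tautological relations}
For $k=1$ and $N>2g-2$ the incidence locus is empty, so Theorem \ref{thm:main} gives a relation. It is asked in \cite{GT} whether the relations so obtained are new. Let $V$ be the bundle on $\M^\rt_{g,n}$ with fiber $H^0(C,\omega_C|_{\sum m_iP_i})$, where $C$ is the genus $g$ component and the $P_i$ are the images of the marked points in $C$.

\begin{cor}\label{cor:rel}
For $N>2g-2$, the relation $\F^1_{g,\bm{m}}=0$ over $\M^\rt_{g,n}$ is equivalent to the relations
\[
c_j\big(V-\E^1_{g,n}\big)=0\qquad\text{in } A^j\big(\M^\rt_{g,n}\big),\quad j>N-g.
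\]
\end{cor}

These are the pull-backs of Faber's relations \cite{Fab} on the $N$-th fiber power of the universal curve over $\M_g$.

\subsection{Structure of the paper}
In \S\ref{sec:chern} we show that the class of the incidence locus is the product of the $x_{i,a}$. In \S\ref{sec:trees} we show the same for the graph formula. These two sections are independent, and they are combined in \S\ref{sec:proof}. Examples follow in \S\ref{sec:ex}. Theorem \ref{thm:stable} is proved in Appendix \ref{sec:stable}.


\section{A Chern class identity for incidence loci}\label{sec:chern}

Here we prove the geometric half of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:chern}
If $k=1$ or $N\neq k(2g-2)$, then $\big[\Hb^k_{g,\bm{m}}\big]=\prod_{i,a}x_{i,a}$ over $\M^\rt_{g,n}$.
\end{theorem}

We use the following fact \cite[Proposition 14.1]{Ful}. Let $Z$ be the zero scheme of a section of a rank $N$ bundle on a smooth space. Every component of $Z$ has codimension at most $N$, and if all have codimension $N$, then $[Z]$ is the top Chern class of the bundle.

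\subsection{The bundle of jets}\label{sec:jets}
Let $p\colon\mathcal{C}\to\Mb_{g,n}$ be obtained from the universal curve by contracting all rational tails. This is the pull-back of the universal curve over Hassett's space with all weights $1/n$ \cite{Has}. The marked points give sections $\sigma_i$ in the smooth locus of $p$, which may meet. The map from $\mathcal{C}$ to its unpointed stable model contracts only chains of rational bridges, so $\omega_p$ is pulled back from that model. Hence
\[
p_*\omega_p^k=\E^k_{g,n},\qquad \sigma_i^*c_1(\omega_p)=\omega_i=-\sigma_i^*[\sigma_i],\qquad \sigma_i^*[\sigma_j]=\Delta_{ij}\quad(i\neq j).
\]
For the last equality, note that $\sigma_i$ and $\sigma_j$ meet exactly over the $\delta_S$ with $i,j\in S$. Near a general point of $\delta_S$ they are given in a fiber coordinate by $z=\tau z_i$ and $z=\tau z_j$, where $\tau$ smooths the node and $z_i\neq z_j$. Thus $\delta_S$ has multiplicity one.

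Set $\mathcal{P}:=\sum m_i\sigma_i$ and $V:=p_*(\omega_p^k|_{\mathcal{P}})$, a bundle of rank $N$. Restriction of differentials $\E^k_{g,n}\to V$ gives a section $s$ of $V\otimes\OO(1)$ on $\PE^k_{g,n}$. Let $Z$ be its zero scheme. Over $\M_{g,n}$, this is the scheme $\HH^k_{g,\bm{m}}$.

Build up $\mathcal{P}$ one section at a time. For $\mathcal{P}'=\sum_{j<i}m_j\sigma_j+a\sigma_i$, one has the exact sequence
\begin{equation}\label{eq:filtration}
0\to\omega_p^k(-\mathcal{P}')|_{\sigma_i}\to\omega_p^k|_{\mathcal{P}'+\sigma_i}\to\omega_p^k|_{\mathcal{P}'}\to0.
\end{equation}
So $V\otimes\OO(1)$ is filtered by line bundles of classes $x_{i,a}$, and
\begin{equation}\label{eq:ctop}
c_N\big(V\otimes\OO(1)\big)=\prod_{i,a}x_{i,a}.
\end{equation}

\subsection{Smooth curves}
We first locate the points where $s$ is not transverse to the zero section.

\begin{lemma}\label{lem:transverse}
If $s$ is not transverse at $(C,P_1,\dots,P_n,\mu)\in\HH^k_{g,\bm{m}}$, then $k\geq2$ and $\mu$ is the $k$-th power of an abelian differential all of whose zeros are marked.
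\end{lemma}

\begin{proof}
Put $P=\sum m_iP_i$, and let $\lambda\neq0$ be a linear form on $H^0(\omega_C^k|_P)$ killing the image of the derivative of $s$. Varying $\mu$ on the fixed curve shows that $\lambda$ kills the image of $H^0(\omega_C^k)$. By Serre duality there is a nonzero $\phi\in H^0(\omega_C^{1-k}(P))$ such that $\lambda(\nu)=\sum_i\Res_{P_i}\phi\nu$.

Take a point $Q$ with $\mu(Q)\neq0$ and a coordinate $z$ centered at $Q$ with $\mu=dz^k$. There is a $k$-differential $\nu$, holomorphic away from $Q$, with principal part $-kz^{-2}dz^k$ at $Q$. Indeed, $H^1(\omega_C^k)=0$ for $k\geq2$, and for $k=1$ the residue is zero. Deform $C$ to first order by regluing a disc at $Q$ with coordinate $u=z+\epsilon/z$. Since $du^k=(1-k\epsilon z^{-2})\,dz^k$, the differential $\mu+\epsilon\nu$ is holomorphic on the deformed curve. Nothing has been reglued near $P$, so the derivative of $s$ in this direction is $\nu|_P$. Writing $\phi=f(z)\,dz^{1-k}$, the residue theorem gives
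\[
0=\lambda(\nu|_P)=-\Res_Q\phi\nu=kf'(0).
\]
The meromorphic function $\phi^k\mu^{k-1}$ equals $f^k$ near $Q$. Its derivative therefore vanishes at every such $Q$, and it is a nonzero constant. If $k=1$, then $\phi$ has no poles and $\lambda=0$, a contradiction. If $k\geq2$, then $\mu$ is a multiple of $(\phi\mu)^k$, and each zero of $\mu$ is a pole of $\phi$, hence a marked point.
\end{proof}

\begin{lemma}\label{lem:dim}
If $k=1$ or $N\neq k(2g-2)$, then every component of $\HH^k_{g,\bm{m}}$ has codimension $N$. Unless \eqref{eq:exception} holds, every component has multiplicity one.
\end{lemma}

\begin{proof}
A component on which $s$ is generically transverse has both properties. This settles $k=1$. Let $k\geq2$ and $d:=k(2g-2)$. We may assume $N<d$, as the locus is empty for $N>d$. Every component has dimension at least
\[
\dim\PE^k_{g,n}-N=2g-3+n+(d-N).
\]
By Lemma \ref{lem:transverse}, the non-transverse points lie in the images of the finitely many loci $\HH^1_{g,\bm{a}}$ with $\sum a_i=2g-2$. These have dimension $2g-2+n$, by the case $k=1$. So a component consisting of such points has codimension $N$, and forces $d-N=1$. On it, $\operatorname{div}\mu=P_j+\sum m_iP_i$ for some $j$, and this divisor is divisible by $k$. This gives \eqref{eq:exception}.
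\end{proof}

\subsection{Proof of Theorem \ref{thm:chern}}
Let $\Gamma\in\mathsf{G}^\rt_{g,n}$, and let $\bm{m}'$ list the total multiplicities of its branches. Over the locally closed stratum of $\Gamma$, the scheme $Z$ is the product of $\HH^k_{g,\bm{m}'}$ with the moduli spaces of the smooth rational components. The entries of $\bm{m}'$ again sum to $N$. By Lemma \ref{lem:dim}, this part of $Z$ is empty or has codimension $N+|\mathrm{E}(\Gamma)|$ in $\PE^k_{g,n}$. Hence, over $\M^\rt_{g,n}$, every component of $Z$ has codimension $N$ and has its generic point over $\M_{g,n}$. Therefore $\big[\Hb^k_{g,\bm{m}}\big]=[Z]$ is the class \eqref{eq:ctop}. \qed


\section{Summing over weighted trees}\label{sec:trees}

Here we prove Theorem \ref{thm:product}. We write the graph formula as a product with one factor for each divisor $\delta_S$, and then absorb these factors one at a time.

\subsection{Preliminary identities}
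Let $\xi_S$ be the gluing map of the tree whose only edge is $S$. We use four standard facts, see \cite[Chapter XVII]{ACG}.
\begin{enumerate}[(a)]
\item The maps $\xi_\Gamma$ for $\Gamma\in\mathsf{G}^\rt_{g,n}$ are closed embeddings and preserve $\psi$-classes. Distinct divisors $\delta_S$ have a common point if and only if the sets $S$ are pairwise nested or disjoint, that is, are the edges of some $\Gamma$. They then meet transversally along $\Mb_\Gamma$.
\item One has $\xi_S^*\delta_S=-\psi_S^+-\psi_S^-$.
\item One has $\psi_i=\omega_i+\sum_{S\ni i}\delta_S$.
\item In genus zero, the $\psi$-class at a point is the sum of the boundary divisors separating that point from two other fixed points.
\end{enumerate}
Apply (d) on the rational factor of $\delta_S$ to the triple formed by the node and two distinct points $i,j\in S$. It expresses $\psi_S^+$ and $\psi_i$ as the sums of the $\delta_T$ with $i\in T\subsetneq S$ and with $j\in T$ and $j\notin T$, respectively. Thus
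\begin{equation}\label{eq:genus0}
\sum_{i,j\in T\subsetneq S}\delta_T=\psi_S^+,\qquad\qquad\sum_{i\in T\subsetneq S}\delta_T=\psi_i+\psi_S^+.
\end{equation}

For $i\in S$ and $0\leq a<m_i$, set
\[
b_S(i,a):=a+\sum_{j\in S,\ j<i}m_j.
\]
As $(i,a)$ varies, this takes each value $0,\dots,m_S-1$ exactly once. By \eqref{eq:genus0}, on the rational factor of $\delta_S$ one has
\begin{equation}\label{eq:restriction}
a\,\psi_i-\sum_{i\in T\subsetneq S}b_T(i,a)\,\delta_T=-b_S(i,a)\,\psi_S^+.
\end{equation}

\subsection{The edge factors}
On the divisor $\delta_S$, define
\[
\e_S:=\sum_{w=1}^{m_S-1}w\,\frac{\prod_{b=0}^{w-1}(D_S+b\,\psi_S^-)}{\prod_{b=0}^{w}(D_S-b\,\psi_S^+)}.
\]

\begin{lemma}\label{lem:factor}
One has $\displaystyle \F^k_{g,\bm{m}}=\prod_{i,a}(D_i+a\,\psi_i)\prod_S\big(1-\xi_{S*}\e_S\big)$.
\end{lemma}

\begin{proof}
The conditions \eqref{eq:weightings} concern each leg and each edge separately. So for a fixed $\Gamma$, the sum over decorations and weightings is a product over legs and edges. Strictly increasing sequences give elementary symmetric functions, and weakly increasing ones give complete symmetric functions. The leg $i$ therefore contributes
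\[
D_i^{m_i}\prod_{a=1}^{m_i-1}\Big(1+\frac{a\,\psi_i}{D_i}\Big)=\prod_{a=0}^{m_i-1}(D_i+a\,\psi_i),
\]
and the edge $S$, with its sign, contributes
\[
-\sum_{w=1}^{m_S-1}\frac{w}{D_S}\,\prod_{b=1}^{w-1}\Big(1+\frac{b\,\psi_S^-}{D_S}\Big)\prod_{b=1}^{w}\Big(1-\frac{b\,\psi_S^+}{D_S}\Big)^{-1}=-\e_S.
\]
By (a), the expansion of $\prod_S(1-\xi_{S*}\e_S)$ is $\sum_\Gamma\xi_{\Gamma*}\prod_{S\in\mathrm{E}(\Gamma)}(-\e_S)$. The projection formula gives the statement.
\end{proof}

\begin{lemma}\label{lem:telescope}
If $y_0,\dots,y_{m_S-1}$ satisfy $\xi_S^*y_b=D_S-b\,\psi_S^+$, then
\[
\big(1-\xi_{S*}\e_S\big)\prod_by_b=\prod_b(y_b-b\,\delta_S).
\]
\end{lemma}

\begin{proof}
By (b), one has $\xi_S^*(y_b-b\,\delta_S)=D_S+b\,\psi_S^-$. Changing one factor at a time, we get
\begin{align*}
\prod_by_b-\prod_b(y_b-b\,\delta_S)&=\sum_ww\,\delta_S\prod_{b<w}(y_b-b\,\delta_S)\prod_{b>w}y_b\\
&=\xi_{S*}\sum_ww\prod_{b<w}(D_S+b\,\psi_S^-)\prod_{b>w}(D_S-b\,\psi_S^+)\\
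&=\xi_{S*}\Big(\e_S\cdot\xi_S^*\prod_by_b\Big)=(\xi_{S*}\e_S)\prod_by_b.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{thm:product}}\label{sec:proofproduct}
List the subsets as $S_1,\dots,S_L$ in order of nondecreasing size. For $0\leq r\leq L$, set
\[
y^{(r)}_{i,a}:=D_i+a\,\psi_i-\sum_{q\leq r,\ i\in S_q}b_{S_q}(i,a)\,\delta_{S_q}.
\]
Let $S=S_r$ and $i\in S$. All proper subsets of $S$ precede $S$. Any other earlier set containing $i$ is neither nested with $S$ nor disjoint from it, so its divisor misses $\delta_S$. Hence \eqref{eq:restriction} gives
\[
\xi_S^*\,y^{(r-1)}_{i,a}=D_S-b_S(i,a)\,\psi_S^+.
\]
Apply Lemma \ref{lem:telescope} to these $m_S$ classes, indexed by $b=b_S(i,a)$. The classes with $i\notin S$ do not change at this step, so
\[
\big(1-\xi_{S*}\e_S\big)\prod_{i,a}y^{(r-1)}_{i,a}=\prod_{i,a}y^{(r)}_{i,a}.
\]
Lemma \ref{lem:factor} now gives $\F^k_{g,\bm{m}}=\prod_{i,a}y^{(L)}_{i,a}$. Finally, by (c),
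\[
y^{(L)}_{i,a}=D_i+a\Big(\psi_i-\sum_{S\ni i}\delta_S\Big)-\sum_{j<i}m_j\,\Delta_{ij}=x_{i,a}.
\]
This proves the theorem. \qed

\subsection{Vanishing cycles}
The same computation shows that the two readings of Definition \ref{def:F} agree. After cancellation, each term there contains one power of $D_B$ for each branch $B$.

\begin{proposition}\label{prop:van}
Fix a partition of $\{1,\dots,n\}$ into branches $B$ and an exponent of $D_B$ for each $B$. If one of the exponents is negative, then the corresponding terms of Definition \ref{def:F} sum to zero.
\end{proposition}

\begin{proof}
Treat the $D_B$ as independent variables. As in Lemma \ref{lem:factor}, the sum over the trees with the given branches is the push-forward of a product over the branches. It suffices to show that each factor is a polynomial in $D_B$. This is clear for a single leg. For $|B|\geq2$, the factor is $-\e_BQ_B$, where
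\[
Q_B:=\prod_{i\in B,\ a}(D_B+a\,\psi_i)\prod_{T\subsetneq B}\big(1-\xi_{T*}\e_T\big)\quad\in A^*\big(\Mb_{0,|B|+1}\big)[D_B,D_B^{-1}].
\]
Run the argument of \S\ref{sec:proofproduct} on $\Mb_{0,|B|+1}$, rooted at the extra point, through the proper subsets of $B$. It gives
\[
Q_B=\prod_{i\in B,\ a}\Big(D_B+a\,\psi_i-\sum_{i\in T\subsetneq B}b_T(i,a)\,\delta_T\Big)=\prod_{b=0}^{m_B-1}(D_B-b\,\psi_B^+),
\]
where the last equality is \eqref{eq:restriction}. So the factor is the polynomial
\begin{equation}\label{eq:branch}
-\e_BQ_B=-\sum_{w=1}^{m_B-1}w\prod_{b=0}^{w-1}(D_B+b\,\psi_B^-)\prod_{b=w+1}^{m_B-1}(D_B-b\,\psi_B^+),
\end{equation}
as required.
\end{proof}


\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Both sides equal $\prod_{i,a}x_{i,a}$, by Theorems \ref{thm:chern} and \ref{thm:product}. The assertion about multiplicities is Lemma \ref{lem:dim}.
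\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rel}]
Let $\varphi$ be the projection of $\PE^1_{g,n}$ to its base. One has $\varphi_*\big((-\eta)^{g-1+l}\big)=c_l(-\E^1_{g,n})$. By Theorem \ref{thm:product} and \eqref{eq:ctop}, one has $\F^1_{g,\bm{m}}=\sum_jc_j(V)(-\eta)^{N-j}$. Hence
\begin{equation}\label{eq:push}
\varphi_*\big((-\eta)^l\,\F^1_{g,\bm{m}}\big)=c_{N-g+1+l}\big(V-\E^1_{g,n}\big)\qquad\text{for } l\geq0.
\end{equation}
A class on a projective bundle is zero if and only if all such push-forwards are zero.
\end{proof}


\section{Examples}\label{sec:ex}

\subsection{Three marked points}
Let $\bm{m}=(1,1,1)$ and $B=\{1,2,3\}$, and drop the subscript $B$. The trees with the single branch $B$ contribute
\[
-3D^2-7D\psi^+-2D\psi^--6\psi^+\psi^-+(3D+2\psi^-)\,\delta,
\]
where $\delta$ is the total boundary of $\Mb_{0,4}$, see \cite[\S8.1]{GT}. Since $\delta=3\psi^+$, this equals $-D(D-2\psi^+)-2D(D+\psi^-)$, in agreement with \eqref{eq:branch}.

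\subsection{The Logan divisor}
For $k=1$, $n=g$, and $\bm{m}=(1,\dots,1)$, formula \eqref{eq:push} with $l=0$ gives
\[
\varphi_*\F^1_{g,\bm{m}}=\sum_i\omega_i-\lambda_1-\sum_S\binom{|S|}{2}\delta_S,
\]
where $\lambda_1:=c_1(\E^1_{g,n})$. This is the class found in \cite[\S8.3]{GT}.

\subsection{A multiple component}\label{sec:multiple}
Let $g=k=2$ and $\bm{m}=(3)$, so that \eqref{eq:exception} holds. In genus two, a bicanonical divisor is a sum of two canonical divisors. It contains $3P$ only if it equals $4P$ with $P$ a Weierstrass point. So the reduced incidence locus is irreducible of degree $6$ over $\M_2$. On the other hand,
\[
\F^2_{2,(3)}=(2\omega_1-\eta)(3\omega_1-\eta)(4\omega_1-\eta)
\]
has degree $18$ on a fiber $C\times\mathbb{P}^2$. The locus thus has multiplicity $3$ in Theorem \ref{thm:main}.


\appendix

\section{The incidence loci over stable curves}\label{sec:stable}

Here we prove Theorem \ref{thm:stable}. Assume $N\leq k$, and recall $V$ and $Z$ from \S\ref{sec:jets}. Theorem \ref{thm:product} and \eqref{eq:ctop} give $\F^k_{g,\bm{m}}=c_N(V\otimes\OO(1))$ over all of $\Mb_{g,n}$, and Lemma \ref{lem:dim} applies since $N<k(2g-2)$. The question is whether $Z$ has components over the boundary.

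\subsection{Proof of Theorem \ref{thm:stable}(i)}
Let $c$ be the dimension of the cokernel of $\E^k_{g,n}\to V$ at a point of $\mathcal{U}$. Over a locus of codimension $e$ on which $c$ is constant, $Z$ is empty or has codimension $N+e-c$. It therefore suffices to stratify the boundary of $\mathcal{U}$ by loci with $c<e$.

If $k=1$, then $N=1$ and $c\leq1$. At a general point of a boundary divisor, the marked point is general on a component of positive genus, so $c=0$. This settles the case.

Let $k\geq2$, and let $C$ be the unpointed stable model. Let $\Sigma$ be the set of nodes of $C$ to which some marked point is sent, and let $A$ be the part of $\sum m_iP_i$ sent to the smooth locus. The bundle $\omega_p$ is trivial on a chain of bridges. So a differential vanishes on $\mathcal{P}$ if and only if it vanishes on $A$ and at the points of $\Sigma$. Let $\nu$ be the normalization of $C$ at $\Sigma$. Since $H^1(\omega_C^k)=0$, Serre duality gives
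\[
c=N-\deg A-|\Sigma|+h,\qquad\text{where } h:=h^0\big(\nu^*\omega_C^{1-k}(A)\big).
\]

\smallskip
\noindent\textit{Case 1: $\Sigma\neq\varnothing$.} The pointed curve has at least $2|\Sigma|$ nodes, so it suffices to show $c\leq|\Sigma|$. If $\deg A\leq k-2$, then $\omega_C^{1-k}(A)$ has negative degree on every component, and $h=0$. The definition of $\mathcal{U}$ gives $N-\deg A\leq2|\Sigma|$, hence $c\leq|\Sigma|$. Otherwise $\deg A=k-1$, $N=k$, and $|\Sigma|=1$. Removing one point from $A$ leaves no sections, so $c=h\leq1$.

\smallskip
\noindent\textit{Case 2: $\Sigma=\varnothing$.} Here $c=h$. Suppose that $0\leq A'\leq A$ and that $\omega_C^{1-k}(A')$ has a nonzero section. Let $Y$ be the union of the components on which the section is not identically zero, and let $R$ be the set of nodes joining $Y$ to the rest of $C$. The section vanishes on $R$, so
\[
k\geq\deg A'|_Y\geq(k-1)\deg\omega_C|_Y+|R|\geq k.
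\]
The last inequality holds because $\omega_C$ is ample and either $R\neq\varnothing$ or $Y=C$. Thus $A'=A$, which shows that $c\leq1$. Moreover, if $c=1$, then $A$ is supported on $Y$ and $\OO_Y(A)\cong\omega_C^{k-1}|_Y(R)$. At a general point of a boundary divisor, all components of $C$ have positive geometric genus, and moving a point of the support of $A$ destroys any such isomorphism. So the part of the boundary with $\Sigma=\varnothing$ and $c=1$ has codimension at least two in $\Mb_{g,n}$. \qed

\subsection{Proof of Theorem \ref{thm:stable}(ii)}
The failure comes from the excess contribution of a node to counts of inflection points, a phenomenon studied by Ran \cite{Ran} and by Patel and Swaminathan \cite{PS}. It is missed in the treatment of rational bridges in \cite[Proposition B.5]{GT}. Assume $3\leq N\leq k$.

\begin{lemma}\label{lem:bridge}
The scheme $Z$ has a point outside $\Hb^k_{g,\bm{m}}$.
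\end{lemma}

\begin{proof}
Take an irreducible stable curve $C$ with one node. Insert a rational bridge at the node and put all marked points on it. Since $k\geq3$, the bundle $\omega_C^k$ is very ample \cite{DM}. So it has a section $\mu$ vanishing to order exactly one on each branch of the node. The pull-back of $\mu$ vanishes on the bridge, hence defines a point of $Z$.

The zero scheme of $\mu$ on $C$ has length two at the node. By semicontinuity, every nearby pair $(C',\mu')$ has at most two zeros near the node, counted with multiplicity. On the other hand, for a sequence in $\HH^k_{g,\bm{m}}$ converging to our point, all marked points would converge to the node in the universal curve over $\Mb_g$. They would account for at least $N\geq3$ zeros, a contradiction.
\end{proof}

It remains to see that the excess is nonzero in the Chow ring. Number the classes $x_{i,a}$ as $x_1,\dots,x_N$ in the order of \eqref{eq:filtration}. Imposing the conditions in this order gives
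\[
\PE^k_{g,n}=Z_0\supset Z_1\supset\dots\supset Z_N=Z,
\]
where $Z_j$ is cut out in $Z_{j-1}$ by a section of a line bundle of class $x_j$. On smooth curves the conditions are independent, since $k(2g-2)-N>2g-2$. Also $\operatorname{rank}\E^k_{g,n}=(2k-1)(g-1)>N$. So over $\M_{g,n}$, each $Z_j$ is a nonempty projective subbundle of codimension $j$. Let $Y_j$ be the closure of this subbundle, so that $Y_N=\Hb^k_{g,\bm{m}}$.

The $j$-th section cuts out on $Y_{j-1}$ a divisor $Y_j+B_j$ with $B_j$ effective. It follows that
\begin{equation}\label{eq:excess}
\F^k_{g,\bm{m}}-\Big[\Hb^k_{g,\bm{m}}\Big]=\sum_{j=1}^Nx_{j+1}\cdots x_N\cdot[B_j].
\end{equation}
If all $B_j$ were zero, then inductively $Z_j=Y_j$ as sets, contrary to Lemma \ref{lem:bridge}.

Let $q$ be the largest dimension of the image in $\Mb_{g,n}$ of a component of some $B_j$, and let $\alpha$ be an ample class on $\Mb_{g,n}$. Multiply \eqref{eq:excess} by
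\[
\alpha^q\,(-\eta)^{\dim\PE^k_{g,n}-N-q},
\]
whose last exponent is nonnegative by the bound on the rank. Let $W$ be a component of some $B_j$. Each $x_l+\eta$ is pulled back from $\Mb_{g,n}$, and any product of $q+1$ divisor classes from $\Mb_{g,n}$ kills $[W]$. So $W$ contributes a positive multiple of
\[
\int_W\alpha^q\,(-\eta)^{\dim W-q}.
\]
This is zero if the image of $W$ has dimension less than $q$. Otherwise it is positive, because $-\eta$ is ample on the fibers. Thus \eqref{eq:excess} is nonzero, even numerically. \qed


\end{document}
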